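\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

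\title{Outlier Eigenvalues for Conjugate Kernels\\ of Deep Random Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all outlier eigenvalues of the conjugate kernel $K_\ell=X_\ell^\top X_\ell$ of a random network $X_\ell=d_\ell^{-1/2}\sigma(W_\ell X_{\ell-1})$, at every fixed depth, when the widths are proportional to the sample size. The weights are i.i.d.\ with any standardized law having all moments, and the centered activation $\sigma$ may have kinks, as the ReLU does. The outliers converge almost surely, with multiplicities, and their limits are computed by a recursion on $3\times3$ matrices. This describes the uninformative spikes across layers, which were excluded in \cite{WWF} by assuming $\E\sigma''=0$. It also removes the vanishing third moment assumption of \cite{BP22}, and shows that skewness changes the answer. As an application, we prove that in a centered ReLU network the bulk stays bounded, while the top eigenvalue grows linearly with the depth if the weights have zero third moment and quadratically otherwise.
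\end{abstract}

\section{Introduction}

A basic problem in the theory of neural networks is to describe how a hidden layer represents a data set. Let the data be the $n$ columns of $X_0\in\R^{d_0\times n}$. A feedforward network with activation $\sigma$ and weight matrices $W_\ell\in\R^{d_\ell\times d_{\ell-1}}$ produces
\begin{equation}\label{network}
X_\ell:=d_\ell^{-1/2}\sigma(W_\ell X_{\ell-1}),\qquad K_\ell:=X_\ell^\top X_\ell ,
\end{equation}
where $\sigma$ acts entrywise. The Gram matrix $K_\ell$ is the {\it conjugate kernel} of layer $\ell$. We study it at random initialization, with all widths $d_\ell$ comparable to $n$. Its limiting spectral distribution was found for one layer in \cite{PW,LLC,BP21} and for several layers in \cite{FW}. This limit depends on the normalized activation only through its first Hermite coefficient.

Eigenvalues outside the bulk are often read as evidence of structure in the data. However, the network also creates outliers when the data are pure noise, and these {\it uninformative spikes} must be known before any outlier can be interpreted. Benigni and P\'ech\'e \cite{BP22} studied them for one layer with an analytic activation, assuming that the weights and the data are i.i.d.\ and satisfy
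\begin{equation}\label{third}
\E (W_1)_{11}^3=\E (X_0)_{11}^3=0 .
\end{equation}
They proved that the largest eigenvalue converges to the edge of the bulk if
\begin{equation}\label{second}
\E\sigma''(g)=0,\qquad g\sim\mathcal N(0,1),
\end{equation}
and they computed its limit if $\E\sigma'(g)=0$. In the remaining cases they related it to a linear model. They left open its location, as well as the behavior of a second outlier seen in their simulations. Cranston, Wang, Kemp and Mahoney \cite{CWKM} recently located both outliers for one layer with Gaussian weights, Gaussian mixture data and a three times differentiable activation. For deep networks, Wang, Wu and Fan \cite{WWF} described how spikes of the input propagate when the weights are Gaussian and $\sigma$ is twice differentiable. They imposed \eqref{second} in order to avoid characterizing the uninformative spikes across layers. This condition holds for odd activations, but it fails for the ReLU, the softplus and the GELU.

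Our first contribution is a description of every outlier of every $K_\ell$, without \eqref{third} or \eqref{second}. The weights may be skewed or discrete, and $\sigma$ need not be differentiable. We show that each layer creates spikes in the span of three vectors: the constant vector, the vector of column means, and the vector of fluctuations of the squared column norms. The last two are correlated with the kernel, so they cannot be treated as independent perturbations. We prove that the joint spectral measure of the three vectors satisfies a closed recursion, and that it determines the outliers of the next layer. To our knowledge, the uninformative spikes were previously unknown from the second layer on, even for Gaussian weights and Gaussian data.

Our second contribution is to identify the effect of third moments. For one layer we obtain a scalar equation for all outliers, which answers both questions of \cite{BP22}. It shows that \eqref{third} is not a technical condition, since skewed weights and data can create an outlier even for an odd activation. In a deep ReLU network the effect accumulates and changes the order of growth of the top eigenvalue from $\ell$ to $\ell^2$.

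The proof starts from a cumulant expansion of the expected kernel in operator norm. Expansions of this kind go back to \cite{EK}; for Gaussian weights, see \cite{FW,WZ,WWF}. We then pass to the sample kernel, whose summands are independent. For such matrices, concentration of quadratic forms is known to imply the absence of outliers and local laws \cite{WWF,FMPW,MM}. We prove this concentration for our features. We also give a short proof of exact separation in the sense of \cite{BS99}, because the same construction controls the two correlated vectors. It uses a martingale interpolation as in \cite{CM}, together with potential functions in the spirit of \cite{BSS,CT}.

\medskip
Section \ref{sec:main} defines the model and states the results. Section \ref{sec:pop} proves the expansion and the concentration estimate, Theorem \ref{thm:pop}. Section \ref{sec:sample} deduces the recursion, Theorem \ref{thm:main}. Section \ref{sec:app} derives the two applications, Theorems \ref{thm:one} and \ref{thm:depth}.

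\section{Model and Main Results}\label{sec:main}

\subsection{Conjugate kernel matrices}

Let $\cF$ be the class of continuous functions $f:\R\to\R$ whose distributional second derivative is a signed measure with $|f''|([-r,r])\le C(1+r)^C$ for some $C$ and all $r>0$. This class is closed under products, and its elements grow at most polynomially. It contains the polynomials, the ReLU, the absolute value and the usual smooth activations. For a standard Gaussian $g$ and the monic Hermite polynomials $\mathrm{He}_k$, we write
\[
c_k(f):=\E[f(g)\mathrm{He}_k(g)],\qquad c_k:=c_k(\sigma).
\]

\begin{assumption}\label{ass:net}
For each fixed $\ell\ge0$ we have $n/d_\ell\to\gamma_\ell\in(0,\infty)$. The entries of $W_\ell$ are i.i.d.\ with a fixed law of mean $0$, variance $1$ and finite moments of all orders. Its third and fourth cumulants are denoted by $\kappa_3$ and $\kappa_4$. The sequences $X_0,W_1,W_2,\dots$, each indexed by $n$, are independent. The activation $\sigma\in\cF$ is not linear, and $\E\sigma(g)=0$, $\E\sigma(g)^2=1$.
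\end{assumption}

In particular $c_1^2<1$. In Theorem \ref{thm:main}, the activation and the weight law may change from layer to layer. Our basic example of an input is the following.

\begin{assumption}\label{ass:iid}
The entries of $\sqrt{d_0}X_0$ are i.i.d.\ copies of a fixed random variable $x$ with mean $0$, variance $1$ and finite moments of all orders. We set $s_x:=\E x^3$ and $k_x:=\E x^4-1$.
\end{assumption}

\subsection{Outliers and limiting law}

\begin{definition}[Bulk and outliers]\label{def:out}
Let $\mu$ be a probability measure whose support is a finite union of compact intervals, possibly degenerate. Let $\cO$ be a finite multiset in $\R\setminus\supp\mu$. A sequence of symmetric $n\times n$ matrices has bulk $\mu$ and outliers $\cO$ if its empirical spectral distribution converges to $\mu$ and the following holds. For every closed interval $J$, bounded or not, that is disjoint from $\supp\mu$ and has no endpoint in $\cO$, the number of eigenvalues in $J$ equals $|\cO\cap J|$ for all large $n$.
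\end{definition}

Let $\nu$ be a probability measure whose support is a finite union of compact intervals in $(0,\infty)$. For $\gamma'>0$, let $\mu'=\rho^{\rm MP}_{\gamma'}\boxtimes\nu$ be the deformed Marchenko--Pastur law with ratio $\gamma'$ and population spectrum $\nu$. For $\omega\notin\supp\nu$, put
\begin{equation}\label{psi}
\psi(\omega):=\omega+\gamma'\int\frac{\omega y}{\omega-y}\,\nu(\dd y),\qquad\text{so that}\qquad \psi'(\omega)=1-\gamma'\int\frac{y^2}{(\omega-y)^2}\,\nu(\dd y).
\end{equation}

\begin{lemma}\label{lem:SC}
The function $\psi$ is a homeomorphism from $\{\omega\in\R\setminus\supp\nu:\psi'(\omega)>0,\ \psi(\omega)\ne0\}$ onto $\R\setminus(\supp\mu'\cup\{0\})$. Its inverse $\omega(z)$ is negative for $z<0$, and
\begin{equation}\label{MP}
\int\frac{\mu'(\dd y)}{y-z}=\int\frac{\nu(\dd y)}{\beta y-z},\qquad \beta:=\frac z{\omega(z)} .
\end{equation}
Moreover, $0\notin\supp\mu'$ if and only if $\gamma'<1$, and $\supp\mu'$ is a finite union of compact intervals.
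\end{lemma}
\begin{proof}
This is the description of the support in \cite[Section 4]{SC}, with $-1/\omega(z)$ the Stieltjes transform of $(1-\gamma')\delta_0+\gamma'\mu'$. The last assertion holds because $\psi'$ is concave on each component of $\R\setminus\supp\nu$.
\end{proof}

\subsection{Notations}

All limits are taken as $n\to\infty$ unless stated otherwise. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\max}$ for the operator or Euclidean norm, the Frobenius norm and the largest absolute entry. The entrywise product is $\circ$, and $X^{\circ j}$ is the entrywise power. We let $\one_n$ be the vector of ones, $e:=n^{-1/2}\one_n$, and $\ee_1,\ee_2,\ee_3$ the standard basis of $\R^3$.

An event holds with high probability if its complement has probability $O(n^{-M})$ for every $M$. Following \cite{EKY}, we write $Y\prec Z$ or $Y=O_\prec(Z)$ if, for every $\epsilon>0$, the bound $|Y|\le n^\epsilon Z$ holds with high probability, uniformly in all indices and deterministic test matrices. For deterministic quantities this means $|Y|\le n^\epsilon Z$ for large $n$. For matrices, $O_\prec(\cdot)$ and $o(1)$ refer to the operator norm. Our random variables have polynomially bounded moments, so we pass freely between $\prec$ and bounds on moments of fixed order.

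\subsection{Main result: outliers across layers}

To a matrix $X\in\R^{d\times n}$ we associate $K:=X^\top X$ and the $n\times3$ matrix
\[
V:=[\,e,\ u,\ \xi\,],\qquad u:=d^{-1/2}X^\top\one_d,\qquad \xi:=(K_{\alpha\alpha}-1)_{\alpha\le n}.
\]
The next definition lists the properties that are passed from one layer to the next.

\begin{definition}[Admissible sequences]\label{def:adm}
A deterministic sequence $X$ is admissible with parameters $(\gamma,s,t,\mu,\cO,\fm)$ if $n/d\to\gamma\in(0,\infty)$ and the following hold.
\begin{itemize}
\item[(A1)] $\|X\|_{\max}+\|K-I\|_{\max}+\|X^{\circ2}-d^{-1}\one_d\one_n^\top\|\prec n^{-1/2}$.
\item[(A2)] $\max_\alpha|\sqrt d\sum_kX_{k\alpha}^3-s|\to0$ and $\|K\circ K-I-t\,ee^\top\|\to0$.
\item[(A3)] $K$ has bulk $\mu$ and outliers $\cO$.
\item[(A4)] $\fm$ is a finite $3\times3$ matrix-valued measure, and $V^\top\phi(K)V\to\int\phi\,\dd\fm$ for every continuous $\phi$.
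\end{itemize}
\end{definition}

Note that $\|K\|$ and $\|V\|$ are then bounded, $\mu$ has mean $1$, and $\fm$ is supported on $\supp\mu\cup\cO$.

We now define the recursion. Fix such parameters and a layer of width $N$, with $n/N\to\gamma'$. Let $b(x):=c_1^2x+1-c_1^2$, let $\nu$ be the image of $\mu$ under $b$, and let $\psi$ be given by \eqref{psi}. Put $\tau:=\sigma^2-1$. For $f,h\in\cF$, define
\begin{align*}
a(f)&:=\frac{\kappa_3s\sqrt\gamma\,c_3(f)}6\,\ee_1+\frac{c_2(f)}2\,\ee_3,\\
\Theta(f,h)&:=\frac{c_2(f)c_2(h)}4(2t+\kappa_4\gamma)\,\ee_1\ee_1^\top+\frac{\kappa_3\sqrt\gamma}2\Bigl(c_2(f)c_1(h)\,\ee_1\ee_2^\top+c_1(f)c_2(h)\,\ee_2\ee_1^\top\Bigr),
\end{align*}
and set $a:=a(\sigma)$, $A:=[\ee_1,a(\sigma),a(\tau)]$ and $\Theta:=\Theta(\sigma,\sigma)+aa^\top$. Let
\begin{equation}\label{Delta}
F(\omega):=\int\frac{\fm(\dd x)}{b(x)-\omega},\qquad \Delta(\omega):=\det\bigl(I_3+\Theta F(\omega)\bigr)\prod_{\lambda\in\cO}\bigl(b(\lambda)-\omega\bigr).
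\end{equation}
We shall see that $\Delta$ is analytic on $\mathbb C\setminus\supp\nu$, where it has finitely many zeros, all in $[0,\infty)$. Let $\cP$ be the multiset of these zeros. The new parameters are
\begin{equation}\label{rec1}
s':=\E\sigma(g)^3,\quad t':=c_1^4t+\gamma',\quad \mu':=\rho^{\rm MP}_{\gamma'}\boxtimes\nu,\quad \cO':=\{\psi(\omega):\omega\in\cP,\ \psi'(\omega)>0\},
\end{equation}
and the measure $\fm'$ with Stieltjes transform
\begin{equation}\label{rec2}
\int\frac{\fm'(\dd x)}{x-z}=\frac1\beta\,(A-\beta a\eta^\top)^\top F(\omega)\bigl(I_3+\Theta F(\omega)\bigr)^{-1}(A-\beta a\eta^\top)+\Lambda-\beta\eta\eta^\top,\qquad z<0 .
\end{equation}
Here $\omega=\omega(z)$, $\beta=z/\omega$ and, with $(f_1,f_2,f_3):=(0,\sigma,\tau)$,
\begin{equation}\label{Lambda}
\Lambda_{ij}:=\frac{\gamma'}\beta\int\frac{c_1(f_i)c_1(f_j)(x-1)+\E f_i(g)f_j(g)}{b(x)-\omega}\,\mu(\dd x),\qquad \eta:=\Lambda\ee_2 .
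\end{equation}

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass:net} holds.
\begin{itemize}
\item[(1)] {\bf Input}: Under Assumption \ref{ass:iid}, $X_0$ is almost surely admissible with parameters $(\gamma_0,s_x,\gamma_0,\rho^{\rm MP}_{\gamma_0},\emptyset,\fm_0)$, where
\begin{equation}\label{m0}
\fm_0(\dd y)=\begin{pmatrix}1&0&0\\0&\gamma_0y&\gamma_0s_xy\\0&\gamma_0s_xy&\gamma_0(s_x^2y+k_x-s_x^2)\end{pmatrix}\rho^{\rm MP}_{\gamma_0}(\dd y).
\end{equation}
\item[(2)] {\bf Propagation}: Let $X$ be admissible with parameters $(\gamma,s,t,\mu,\cO,\fm)$, and let $W\in\R^{N\times d}$ be a weight matrix as in Assumption \ref{ass:net}, with $n/N\to\gamma'$. Then $X':=N^{-1/2}\sigma(WX)$ is almost surely admissible with parameters $(\gamma',s',t',\mu',\cO',\fm')$.
\end{itemize}
Consequently, for any almost surely admissible input with deterministic parameters and every fixed $\ell$, the kernel $K_\ell$ almost surely has bulk $\mu_\ell$ and outliers $\cO_\ell$, obtained by iterating \eqref{rec1} and \eqref{rec2}.
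\end{theorem}

The theorem covers outliers in all gaps of the bulk, and it allows an input that has outliers of its own. It also gives eigenvector overlaps: if $P_\lambda$ projects onto the eigenvectors whose eigenvalues converge to $\lambda\in\cO'$, then (A4) yields $V'^\top P_\lambda V'\to\fm'(\{\lambda\})$. If $c_2=\kappa_3=0$, then $\Theta=0$ and \eqref{rec1} reduces to the rule found in \cite{WWF} for Gaussian weights. In that case \cite{WWF} needs only approximate orthonormality of the input, which is weaker than (A1) and (A2). We do not treat biases, uncentered activations or the fluctuations of the outliers.

The proof of Theorem \ref{thm:main} has two parts.

\medskip
\noindent(A) \textit{A population step.} For fixed $X$, the rows of $\sigma(WX)$ are i.i.d. We compute their mean and covariance up to $o(1)$ in norm, and prove that their quadratic forms concentrate.

\medskip
\noindent(B) \textit{A sampling step.} We insert the rows one at a time, and follow both the number of eigenvalues above a given point and the resolvent in the directions $V'$.

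\medskip
Step (A) is the content of the following theorem.

\begin{theorem}\label{thm:pop}
Let $X$ be admissible, let $w\in\R^d$ have i.i.d.\ entries with the law of the weights, and put $S:=X^\top w$. Let $f,h\in\cF$ satisfy $\E f(g)=\E h(g)=0$.
\begin{itemize}
\item[(1)] We have $\|\E f(S)-Va(f)\|\to0$ and $\|\E f(S)\|_{\max}\prec n^{-1/2}$.
\item[(2)] We have $\Cov(f(S),h(S))=c_1(f)c_1(h)(K-I)+\E[f(g)h(g)]\,I+\cR$, where
\[
\|\cR-V\Theta(f,h)V^\top\|\to0,\qquad \|\cR\|_{\max}\prec n^{-1/2},\qquad \|\cR\|_F\prec n^{2/5}.
\]
\item[(3)] For deterministic $v\in\R^n$ and $D\in\R^{n\times n}$,
\[
\langle v,f(S)\rangle\prec\|v\|,\qquad \langle f(S),Dh(S)\rangle-\E\langle f(S),Dh(S)\rangle\prec\|D\|_F .
\]
\end{itemize}
\end{theorem}

\subsection{Main result: skewness and depth}

For one layer with i.i.d.\ data, the determinant in \eqref{Delta} can be evaluated. Write $s_w:=\kappa_3$ and $k_w:=\kappa_4+2$, in analogy with $s_x$ and $k_x$, and set
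\[
p(\omega):=\int\frac{\rho^{\rm MP}_{\gamma_0}(\dd y)}{b(y)-\omega},\qquad q(\omega):=\gamma_0\int\frac{y\,\rho^{\rm MP}_{\gamma_0}(\dd y)}{b(y)-\omega},\qquad r_\star:=\gamma_0(k_\star-s_\star^2)\,p+s_\star^2\,q\quad(\star\in\{w,x\}).
\]

\begin{theorem}\label{thm:one}
Under Assumptions \ref{ass:net} and \ref{ass:iid}, the outliers of $K_1$ are almost surely the numbers $\psi(\omega)$, where $\omega$ ranges, with multiplicity, over the zeros of
\begin{equation}\label{one}
\Delta=\Bigl(1+\frac{c_2^2}4r_w\Bigr)\Bigl(1+\frac{c_2^2}4r_x\Bigr)+\gamma_0s_w^2s_x^2\,p\,\Bigl(\frac{c_3}6-\frac{c_1c_2^2}4q\Bigr)^2
\end{equation}
that satisfy $\psi'(\omega)>0$.
\end{theorem}

Under \eqref{third}, the zeros solve $1+c_2^2\gamma_0k_wp/4=0$ or $1+c_2^2\gamma_0k_xp/4=0$. This locates both outliers observed in \cite{BP22}. For Gaussian entries the two equations coincide, and we recover the double outlier of \cite{CWKM}.

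Without \eqref{third}, an outlier can occur even if $c_2=0$. Take $\sigma=\mathrm{He}_3/\sqrt6$ and $\gamma_0=\gamma_1=1$, and let the weights and the data have a bounded law with third moment $2$. Then $\Delta(\omega)=1+\frac83(1-\omega)^{-1}$. The bulk is supported on $[0,4]$, but $\|K_1\|\to\psi(11/3)=121/24$. Thus the convergence to the edge proved in \cite{BP22} under \eqref{second} fails for skewed entries.

Our last result concerns the dependence on the depth, with $n\to\infty$ taken first.

\begin{theorem}\label{thm:depth}
Suppose that Assumptions \ref{ass:net} and \ref{ass:iid} hold, with $\gamma_\ell=\gamma$ and the same weight law in all layers. Let $\sigma$ be the centered and normalized ReLU, and let $\lambda_\ell$ be the almost sure limit of $\|K_\ell\|$. Then the supports of the measures $\mu_\ell$ are bounded uniformly in $\ell$, whereas, as $\ell\to\infty$,
\[
\lambda_\ell\asymp\ell\quad\text{if }\kappa_3=0,\qquad\qquad \lambda_\ell\asymp\ell^2\quad\text{if }\kappa_3\ne0 .
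\]
\end{theorem}

\section{Proof of Theorem \ref{thm:pop}}\label{sec:pop}

\subsection{Main tools}

The variables $w_k$ and $S_\alpha$ have uniformly bounded moments of every order. By a diagonal argument we can fix a sequence $R$ with $\log n\le R\prec1$ such that $\|X\|_{\max}\le Rn^{-1/2}$ for large $n$, and $\|w\|_{\max}+\|S\|_{\max}\le R$ with high probability. Set $r_0:=R^3n^{-1/2}$.

Let $\chi$ be a smooth even function that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. We replace each $f\in\cF$ under consideration by $f\chi(\cdot/R)$. This leaves $f(S)$ unchanged with high probability, and it changes all expectations below by $O(n^{-M})$ for every $M$. We may therefore assume that $f$ has compact support and
\begin{equation}\label{trunc}
\|f\|_{L^1}+\|f\|_\infty+\|f'\|_\infty+|f''|(\R)\prec1 ,
\end{equation}
where $f'$ is the right derivative. The first tool is the moment form of the Efron--Stein inequality.

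\begin{lemma}[Theorem 2 of \cite{BBLM}]\label{lem:ES}
Let $\Phi$ be a function of finitely many independent variables, and let $\Phi^{(k)}$ be obtained by replacing the $k$-th variable by an independent copy. For every $m\ge2$,
\[
\|\Phi-\E\Phi\|_{L^m}\le C_m\Bigl\|\Bigl(\sum_k(\Phi-\Phi^{(k)})^2\Bigr)^{1/2}\Bigr\|_{L^m}.
\]
\end{lemma}

The second tool says that the preactivations are spread out down to the scale $r_0$, even for discrete weights.

\begin{lemma}\label{lem:anti}
Fix $m\ge1$. For large $n$ and distinct $\alpha_1,\dots,\alpha_m$, we have
\begin{align}
\bigl|\E \exp\bigl(\ii\textstyle\sum_j\theta_jS_{\alpha_j}\bigr)\bigr|&\le \exp(-\|\theta\|^2/8)&&\text{for }\|\theta\|\le\sqrt n/R^2,\label{char}\\
\PP\bigl(|S_{\alpha_j}-y_j|\le r\text{ for all }j\bigr)&\le C_mr^m&&\text{for }r\ge r_0,\ y\in\R^m.\label{ball}
\end{align}
\end{lemma}
\begin{proof}
The numbers $\zeta_k:=\sum_j\theta_jX_{k\alpha_j}$ are at most $\sqrt m/R$ in absolute value, so $|\E \exp(\ii\zeta_kw_k)|\le \exp(-\zeta_k^2/4)$. By (A1), $\sum_k\zeta_k^2\ge\|\theta\|^2/2$, which gives \eqref{char}. For \eqref{ball} we use Esseen's argument. The Fej\'er kernel $\int_{-1}^1(1-|\theta|)\exp(\ii\theta x)\,\dd\theta$ is nonnegative and bounded below on $[-1,1]$. Hence the probability is at most $(Cr)^m$ times the integral of the left side of \eqref{char} over $[-1/r,1/r]^m$.
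\end{proof}

The third tool removes high frequencies from $f$. Let $T:=n^{2/5}$, and define $f_T$ by $\widehat{f_T}=\chi(\cdot/T)\widehat f$.

\begin{lemma}\label{lem:smooth}
We have $\E|(f-f_T)(S_\alpha)|\prec n^{-4/5}$ and $\E|(f-f_T)(S_\alpha)|^2\prec n^{-6/5}$.
\end{lemma}
\begin{proof}
Define $k$ by $\widehat k(\theta)=(\chi(\theta)-1)/\theta^2$. Since $\widehat k$ and its second derivative are integrable, $|k(x)|\le C/(1+x^2)$. Comparing Fourier transforms gives
\[
(f-f_T)(x)=T^{-1}\int k\bigl(T(x-y)\bigr)f''(\dd y).
\]
Thus $\|f-f_T\|_\infty\prec T^{-1}$. By \eqref{ball} with $r=1/T$, we have $\E|k(T(S_\alpha-y))|\le C/T$ for all $y$. The two expectations are therefore $O_\prec(T^{-2})$ and $O_\prec(T^{-3})$.
\end{proof}

\subsection{Estimation of the mean and the covariance}

Let $\varphi_\alpha(\theta):=\E \exp(\ii\theta S_\alpha)$ and $\varphi_{\alpha\beta}(\theta,\vartheta):=\E \exp(\ii\theta S_\alpha+\ii\vartheta S_\beta)$. We compute expectations of $f_T$ and $h_T$ by Fourier inversion. The frequencies are bounded by $2T$, so \eqref{char} applies to them. Those of size larger than $R$ contribute $O(n^{-M})$ for every $M$, and we discard them. For the remaining ones we use the cumulant expansion
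\begin{equation}\label{cum}
\log\E \exp(\ii\zeta w_k)=\frac{(\ii\zeta)^2}2+\frac{\kappa_3(\ii\zeta)^3}6+\frac{\kappa_4(\ii\zeta)^4}{24}+O(|\zeta|^5),\qquad\zeta\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pop} (1)]
For $|\theta|\le R$, \eqref{cum} and (A1) give
\[
\varphi_\alpha(\theta)=\exp(-\theta^2/2)\Bigl(1+\frac{(\ii\theta)^2}2\xi_\alpha+\frac{\kappa_3(\ii\theta)^3}6\sum_kX_{k\alpha}^3+O_\prec(n^{-1})\Bigr).
\]
The two correction terms are $O_\prec(n^{-1/2})$. Since $(2\pi)^{-1}\int\widehat f(\theta)(\ii\theta)^j\exp(-\theta^2/2)\,\dd\theta=c_j(f)$, we get for fixed $j$
\begin{equation}\label{fj}
f_{j\alpha}:=\frac1{2\pi}\int_{-R}^R\widehat f(\theta)(\ii\theta)^j\varphi_\alpha(\theta)\,\dd\theta=c_j(f)+O_\prec(n^{-1/2}).
\end{equation}
For $j=0$ we keep the correction terms and use Lemma \ref{lem:smooth}. This shows that every $f\in\cF$, centered or not, satisfies
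\begin{equation}\label{mean}
\E f(S_\alpha)=\E f(g)+\frac{c_2(f)}2\xi_\alpha+\frac{\kappa_3c_3(f)}6\sum_kX_{k\alpha}^3+O_\prec(n^{-4/5}).
\end{equation}
The error terms form a vector of norm $O_\prec(n^{-3/10})$. The claim now follows from (A2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pop} (2)]
Put $K^{jl}:=(X^{\circ j})^\top X^{\circ l}$. By (A1), the entries of $K^{21}$ are $O_\prec(n^{-1/2})$, and those of $K^{22}$ and $K^{31}$ are $O_\prec(n^{-1})$. In operator norm, (A1) and $\|X^{\circ3}\|_F\prec n^{-1/2}$ give
\begin{equation}\label{Kjl}
K^{21}=\sqrt{n/d}\;eu^\top+O_\prec(n^{-1/2}),\qquad K^{22}=\frac nd\,ee^\top+O_\prec(n^{-1/2}),\qquad K^{31}=O_\prec(n^{-1/2}).
\end{equation}
In particular $\|K^{21}\|_F\prec1$.

Let $\alpha\neq\beta$ and $|\theta|,|\vartheta|\le R$, and write $x=\ii\theta$, $y=\ii\vartheta$. By \eqref{cum},
\begin{align*}
\log\frac{\varphi_{\alpha\beta}(\theta,\vartheta)}{\varphi_\alpha(\theta)\varphi_\beta(\vartheta)}={}&xyK_{\alpha\beta}+\frac{\kappa_3}2\bigl(x^2yK^{21}_{\alpha\beta}+xy^2K^{21}_{\beta\alpha}\bigr)+\frac{\kappa_4}4x^2y^2K^{22}_{\alpha\beta}\\
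&+\frac{\kappa_4}6\bigl(x^3yK^{31}_{\alpha\beta}+xy^3K^{31}_{\beta\alpha}\bigr)+O_\prec(n^{-3/2}).
\end{align*}
The right side is $O_\prec(n^{-1/2})$. We expand its exponential to second order and integrate, obtaining
\begin{equation}\label{cov}
\begin{split}
\Cov\bigl(f_T(S_\alpha),h_T(S_\beta)\bigr)={}&f_{1\alpha}h_{1\beta}K_{\alpha\beta}+\frac{\kappa_3}2\bigl(f_{2\alpha}h_{1\beta}K^{21}_{\alpha\beta}+f_{1\alpha}h_{2\beta}K^{21}_{\beta\alpha}\bigr)\\
&+f_{2\alpha}h_{2\beta}\Bigl(\frac12K_{\alpha\beta}^2+\frac{\kappa_4}4K^{22}_{\alpha\beta}\Bigr)\\
&+\frac{\kappa_4}6\bigl(f_{3\alpha}h_{1\beta}K^{31}_{\alpha\beta}+f_{1\alpha}h_{3\beta}K^{31}_{\beta\alpha}\bigr)+\mathcal E_{\alpha\beta},
\end{split}
\end{equation}
where $\mathcal E_{\alpha\beta}\prec n^{-3/2}+n^{-1/2}(|K^{21}_{\alpha\beta}|+|K^{21}_{\beta\alpha}|)$. Hence $\|\mathcal E\|_F\prec n^{-1/2}$. For $\alpha=\beta$, Lemma \ref{lem:smooth} and \eqref{mean}, applied to $f$, $h$ and $fh$, show that the covariance is $\E f(g)h(g)+O_\prec(n^{-1/2})$.

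The matrices $K-I$, $K\circ K-I$, $K^{21}$, $K^{22}$ and $K^{31}$ have bounded norms, and their diagonal entries are $O_\prec(n^{-1/2})$. The factors $f_{j\alpha}$ and $h_{j\beta}$ act on them as diagonal matrices. So \eqref{fj}, \eqref{Kjl} and \eqref{cov} give
\[
\Cov(f_T(S),h_T(S))=c_1(f)c_1(h)(K-I)+\E[f(g)h(g)]\,I+\cR_0+O_\prec(n^{-1/2}),
\]
with
\[
\cR_0:=\frac{\kappa_3}2\sqrt{\frac nd}\bigl(c_2(f)c_1(h)\,eu^\top+c_1(f)c_2(h)\,ue^\top\bigr)+c_2(f)c_2(h)\Bigl(\frac{K\circ K-I}2+\frac{\kappa_4n}{4d}ee^\top\Bigr).
\]
In particular, $f_T(S)$ and $h_T(S)$ have covariance matrices of bounded norm. By Lemma \ref{lem:smooth}, $\E\|(f-f_T)(S)\|^2\prec n^{-1/5}$, and likewise for $h$. By the Cauchy--Schwarz inequality, replacing $f_T,h_T$ by $f,h$ changes the covariance matrix by $O_\prec(n^{-1/10})$ in norm and each entry by $O_\prec(n^{-3/5})$.

It follows that $\|\cR-\cR_0\|\prec n^{-1/10}$ and $\|\cR\|_{\max}\prec n^{-1/2}$. Finally, $\cR_0=V\Theta(f,h)V^\top+o(1)$ by (A2), and $\|\cR_0\|_F\prec1$ by (A1). This proves the three bounds.
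\end{proof}

\subsection{Concentration of quadratic forms}

Resampling one weight moves each $S_\alpha$ by at most $r_0$. The error in linearizing $f$ is then controlled by
\[
J_\alpha:=|f''|\bigl([S_\alpha-r_0,S_\alpha+r_0]\bigr).
\]
For the ReLU, $J_\alpha$ can be of order one, but only for few indices. The next lemma makes this precise.

\begin{lemma}\label{lem:J}
For deterministic $v\in[0,\infty)^n$, we have $\sum_\alpha v_\alpha J_\alpha\prec\|v\|$.
\end{lemma}
\begin{proof}
For distinct $\alpha_1,\dots,\alpha_m$, Fubini's theorem, \eqref{trunc} and \eqref{ball} give $\E\prod_jJ_{\alpha_j}\prec r_0^m$. Since $J_\alpha\le|f''|(\R)\prec1$, the same bound holds if each factor is raised to a fixed positive integer power. Expand $\E(\sum_\alpha v_\alpha J_\alpha)^l$ and group equal indices. The result is dominated by a bounded number of products $\prod_j(r_0\sum_\alpha v_\alpha^{l_j})$ with $\sum_jl_j=l$. Each factor is $O_\prec(\|v\|^{l_j})$; for $l_j=1$ this uses $r_0\sqrt n\prec1$.
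\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pop} (3)]
Let $y=f(S)$. Replace $w_k$ by an independent copy $w_k'$, call the resulting vector $y^{(k)}$, and put $\delta_k=w_k-w_k'$. With high probability $|\delta_kX_{k\alpha}|\le r_0$ for all $k,\alpha$. Then
\[
y-y^{(k)}=L_k+E_k,\qquad (L_k)_\alpha=\delta_kX_{k\alpha}f'(S_\alpha),\qquad |(E_k)_\alpha|\le r_0J_\alpha .
\]
The matrix $L$ with rows $L_k$ equals $\diag(\delta)X\diag(f'(S))$, so $\|L\|\prec1$. Also $\|L_k\|+\|E_k\|\prec1$. By Lemma \ref{lem:J},
\[
\sum_k\langle v,y-y^{(k)}\rangle^2\prec\|L\|^2\|v\|^2+d\,r_0^2\|v\|^2\prec\|v\|^2 .
\]
Lemma \ref{lem:ES} and the bound $\|\E y\|\le C$ from part (1) give $\langle v,y\rangle\prec\|v\|$.

Now let $\bar y,\bar L_k,\bar E_k$ be the same objects for $h$, and put $Q=\langle y,D\bar y\rangle$. Then
\[
Q-Q^{(k)}=\langle L_k,D\bar y\rangle+\langle y,D\bar L_k\rangle-\langle L_k,D\bar L_k\rangle+\langle E_k,D(\bar y-\bar L_k-\bar E_k)\rangle+\langle y-L_k,D\bar E_k\rangle .
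\]
Let $D_\alpha$ be the rows of $D$. The linear estimate gives $(D\bar y)_\alpha\prec\|D_\alpha\|$, so $\|D\bar y\|\prec\|D\|_F$, and similarly $\|D^\top y\|\prec\|D\|_F$. The squares of the first three terms therefore sum over $k$ to at most
\[
\|L\|^2\|D\bar y\|^2+\|\bar L\|^2\|D^\top y\|^2+\|LD\bar L^\top\|_F^2\prec\|D\|_F^2 .
\]
In the fourth term, the $\alpha$-th entry of $D(\bar y-\bar L_k-\bar E_k)$ is $O_\prec(\|D_\alpha\|)$. By Lemma \ref{lem:J}, this term is dominated by $r_0\sum_\alpha J_\alpha\|D_\alpha\|\prec r_0\|D\|_F$. The fifth term obeys the same bound, with columns in place of rows. Since $d\,r_0^2\prec1$, we get $\sum_k(Q-Q^{(k)})^2\prec\|D\|_F^2$, and Lemma \ref{lem:ES} concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:sample}

\subsection{Preliminaries}

Let $y_1,\dots,y_N$ be i.i.d.\ copies of a vector $y\in\R^n$, with $n/N\to\gamma'$. We write $\tr:=N^{-1}\Tr$ and
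\[
\Sigma:=\E yy^\top,\qquad X':=N^{-1/2}(y_1,\dots,y_N)^\top,\qquad K':=X'^\top X',\qquad B=[B^1,B^2,B^3]:=[\,e,\ y,\ y\circ y-\one_n\,].
\]
If $B_i$ is built from $y_i$ in the same way, then the matrix $V'$ associated with $X'$ is $N^{-1}\sum_iB_i$. We assume that the entries of $y$ have uniformly bounded moments of every order, and that for $i,j\in\{1,2,3\}$ and deterministic $D$,
\begin{equation}\label{HW}
\|\E B^i(B^j)^\top\|\le C,\qquad \langle B^i,DB^j\rangle-\E\langle B^i,DB^j\rangle\prec\|D\|_F .
\end{equation}
Taking $i=1$ shows that $\|\E B\|\le C$ and that $v^\top B\prec\|v\|$ for deterministic $v$.

We call a pair of real numbers $(z,\beta)$, possibly depending on $n$, {\it stable} if $\Pi:=(\beta\Sigma-z)^{-1}$ exists and, for some constants $c,C_0>0$,
\begin{equation}\label{stable}
c\le|\beta|\le C_0,\qquad\|\Pi\|\le C_0,\qquad \beta^{-1}=1+\tr\Sigma\Pi,\qquad \beta^2\tr(\Sigma\Pi)^2\le1-c .
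\end{equation}
Let $\psi_n(\omega):=\omega\bigl(1+\tr\Sigma(\omega-\Sigma)^{-1}\bigr)$. If $z=\psi_n(\omega)$ and $\beta=z/\omega$, then the equation in \eqref{stable} holds, and $\beta^2\tr(\Sigma\Pi)^2=1-\psi_n'(\omega)$.

Step (B) consists of three propositions, which are proved in the next three subsections. We denote by $n_+(H)$ the number of positive eigenvalues of $H$.

\begin{proposition}\label{prop:count}
Let $(z,\beta)$ be stable. With high probability, $K'-z$ is invertible and
\[
n_+(K'-z)=n_+(\beta\Sigma-z)+N\,\one_{\{\beta<0\}} .
\]
Of \eqref{HW}, only the case $i=j=2$ is needed.
\end{proposition}

\begin{proposition}\label{prop:res}
Let $(z,\beta)$ be stable, with $z<0$ fixed and $\beta>0$. Define
\[
\Lambda^{(n)}:=N^{-1}\E B^\top\Pi B,\qquad\eta^{(n)}:=\Lambda^{(n)}\ee_2,\qquad P_*:=\E B-\beta(\E y)(\eta^{(n)})^\top .
\]
Then $\tr(K'-z)^{-1}=\tr\Pi+O_\prec(n^{-1/2})$, and
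\[
V'^\top(K'-z)^{-1}V'=P_*^\top\Pi P_*+\Lambda^{(n)}-\beta\eta^{(n)}(\eta^{(n)})^\top+O_\prec(n^{-1/2}).
\]
\end{proposition}

\begin{proposition}\label{prop:had}
Suppose that $\|\Sigma-I\|_{\max}\prec n^{-1/2}$. Then $X'$ satisfies the bounds in (A1), and
\[
\sqrt N\sum_i(X'_{i\alpha})^3=\E\,y(\alpha)^3+O_\prec(n^{-1/2}),\qquad K'\circ K'=\Sigma\circ\Sigma+\frac nN\,ee^\top+O_\prec(n^{-1/2}),
\]
where $y(\alpha)$ is the $\alpha$-th entry of $y$.
\end{proposition}

\subsection{Counting eigenvalues: Proof of Proposition \ref{prop:count}}

We replace $\beta\Sigma$ by the samples, one at a time. Set $H_0:=\beta\Sigma-z$ and
\[
G_k:=H_k^{-1},\qquad\beta_k:=(1+\tr\Sigma G_k)^{-1},\qquad H_{k+1}:=H_k+N^{-1}\bigl(y_{k+1}y_{k+1}^\top-\beta_k\Sigma\bigr).
\]
We monitor the nonnegative quantities
\[
\mathsf g_k:=\tr\Sigma G_k\Sigma G_k,\qquad \mathsf h_k:=\tr\Sigma G_k^2,\qquad \mathsf f_k:=\tr G_k^4 .
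\]
Call $k$ {\it good} if $H_k$ is invertible and
\begin{equation}\label{good}
|\tr\Sigma G_k-\tr\Sigma\Pi|\le N^{-1/3},\qquad \mathsf g_k\le L_1,\qquad \mathsf h_k\le L_2,\qquad \mathsf f_k\le L_3 .
\end{equation}
The constants $L_1,L_2,L_3$ will be chosen in this order, larger than $\mathsf g_0,\mathsf h_0,\mathsf f_0$ respectively. The recursion is stopped at the first index that is not good.

\medskip
\noindent{\bf Step 1: One increment.} Let $k<N$ be good. Write $y=y_{k+1}$, and let $\E_k$ be the expectation given $y_1,\dots,y_k$. We have $\beta_k=\beta+O(N^{-1/3})$, and the Schatten $4$-norm of $G_k$ is $O(N^{1/4})$. Hence
\[
\tG:=(H_k-N^{-1}\beta_k\Sigma)^{-1}=G_k(I-N^{-1}\beta_k\Sigma G_k)^{-1}
\]
exists, and $\tr\tG^4\le2\mathsf f_k$ for large $N$. Let $U$ be a product of matrices of bounded norm and of $j$ factors equal to $G_k$ or $\tG$. H\"older's inequality for Schatten norms gives
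\begin{equation}\label{word}
\|U\|_F=O\bigl(N^{\max(2,j)/4}\bigr),\qquad \Tr U=O\bigl(N^{\max(4,j)/4}\bigr).
\end{equation}
Put $v:=N^{-1/2}\tG y$ and $\widehat\beta:=(1+N^{-1}y^\top\tG y)^{-1}$. By \eqref{HW} and \eqref{word}, $\widehat\beta=\beta_k+O_\prec(N^{-1/2})$. Thus $H_{k+1}$ is invertible with high probability, and
\begin{equation}\label{SM}
G_{k+1}=\tG-\widehat\beta\,vv^\top,\qquad G_k=\tG-\beta_k\E_k[vv^\top]+N^{-2}\beta_k^2\,\tG\Sigma\tG\Sigma G_k .
\end{equation}

Let $\Phi(G)=\Tr(D_1G\cdots D_jG)$, where $j\in\{1,2,4\}$ and the $D_i$ are deterministic with bounded norms. The derivative of $\Phi$ at $\tG$ has the form $Z\mapsto\Tr\Gamma Z$, where $\Gamma$ is a sum of products containing $j-1$ factors $\tG$. Insert \eqref{SM} into $\Phi$. By \eqref{word},
\[
\Phi(G_k)=\Phi(\tG)-\beta_k\E_k[v^\top\Gamma v]+O(N^{-1/2}),\qquad \Phi(G_{k+1})=\Phi(\tG)-\widehat\beta\,v^\top\Gamma v+\mathcal Q,
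\]
where $\mathcal Q$ collects the terms with at least two factors $vv^\top$. Subtracting, we find
\begin{equation}\label{incr}
\Phi(G_{k+1})-\Phi(G_k)=-\beta_k\mathcal M+\mathcal Q+(\beta_k-\widehat\beta)\,v^\top\Gamma v+O(N^{-1/2}),\qquad \mathcal M:=v^\top\Gamma v-\E_k[v^\top\Gamma v].
\end{equation}
By \eqref{HW} and \eqref{word}, $\mathcal M\prec N^{(j-3)/4}$. The third term is $O_\prec(N^{-1/2})$ for $j\le2$ and $O_\prec(N^{-1/4})$ for $j=4$.

For $j=1$ we have $\mathcal Q=0$. Hence, for deterministic $D$ of bounded norm,
\begin{equation}\label{j1}
\tr DG_{k+1}-\tr DG_k\prec N^{-3/2}.
\end{equation}
For $\Phi(G)=\Tr DG\Sigma G$ we have $\mathcal Q=\widehat\beta^2(v^\top Dv)(v^\top\Sigma v)$, and $v^\top Dv=\tr DG_k\Sigma G_k+O_\prec(N^{-1/2})$. Taking $D=\Sigma$ and $D=I$ gives
\begin{equation}\label{j2}
\mathsf g_{k+1}-\mathsf g_k=N^{-1}\beta^2\mathsf g_k^2+O_\prec(N^{-5/4}),\qquad \mathsf h_{k+1}-\mathsf h_k=N^{-1}\beta^2\mathsf g_k\mathsf h_k+O_\prec(N^{-5/4}).
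\end{equation}
For $\Phi(G)=\Tr G^4$ we have
\[
\mathcal Q=\widehat\beta^2\bigl(4\|v\|^2\|\tG v\|^2+2(v^\top\tG v)^2\bigr)-4\widehat\beta^3\|v\|^4\,v^\top\tG v+\widehat\beta^4\|v\|^8 .
\]
With high probability $\|v\|^2\le L_2+1$ and $|\widehat\beta|\le2C_0$, so $\mathcal Q\le C_1(1+\|\tG v\|^2)$ with $C_1$ independent of $L_3$. Moreover, $\E_k\|\tG v\|^2=\tr\Sigma\tG^4\le2\|\Sigma\|\mathsf f_k$, and $\|\tG v\|^2-\E_k\|\tG v\|^2\prec1$. Therefore, with high probability,
\begin{equation}\label{j4}
\mathsf f_{k+1}-\mathsf f_k\le N^{-1}C_2(1+\mathsf f_k)+N^{-1}\mathcal M_{k+1},
\end{equation}
where $C_2$ is independent of $L_3$, $\E_k\mathcal M_{k+1}=0$ and $\mathcal M_{k+1}\prec N^{1/4}$.

\medskip
\noindent{\bf Step 2: The recursion is not stopped.} We sum these estimates over the steps before the stopping time. The following bounds then hold with high probability for all $k\le N$ up to and including that time. By \eqref{j1},
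\begin{equation}\label{trD}
\tr DG_k=\tr D\Pi+O_\prec(N^{-1/2}),
\end{equation}
so the first condition in \eqref{good} holds. By \eqref{j2}, $\mathsf g_k$ is at most the value at time $k/N$ of the increasing solution of $\dot{\mathsf g}=\beta^2\mathsf g^2+N^{-1/5}$ started at $\mathsf g_0$. Thus
\[
\mathsf g_k\le\frac{\mathsf g_0}{1-\beta^2\mathsf g_0}+o(1)\le\frac{\mathsf g_0}c+o(1)
\]
by \eqref{stable}, and we take $L_1:=1+\sup_n\mathsf g_0/c$. Next, \eqref{j2} and Gronwall's inequality give $\mathsf h_k\le(\mathsf h_0+1)\exp(C_0^2L_1)$, which fixes $L_2$. By Burkholder's inequality, the partial sums of the martingale terms in \eqref{j4} are $O_\prec(N^{-1/4})$. Hence $\mathsf f_k\le(\mathsf f_0+2)\exp(C_2)$, which fixes $L_3$. With these choices, all indices $k\le N$ are good with high probability.

\medskip
\noindent{\bf Step 3: The inertia.} Subtracting $N^{-1}\beta_k\Sigma$ from $H_k$ does not change $n_+$, because $N^{-1}\|G_k\|\to0$. Adding $N^{-1}yy^\top$ then increases $n_+$ by $0$ or $1$, and multiplies the determinant by $1/\widehat\beta$. So $n_+$ increases exactly when $\widehat\beta<0$, that is, when $\beta<0$. This gives $n_+(H_N)=n_+(H_0)+N\one_{\{\beta<0\}}$. Finally, by \eqref{trD},
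\begin{equation}\label{Hk}
H_k=\frac1N\sum_{i\le k}y_iy_i^\top+\Bigl(\Bigl(1-\frac kN\Bigr)\beta+O_\prec(N^{-1/2})\Bigr)\Sigma-z .
\end{equation}
In particular $H_N=K'-z+O_\prec(N^{-1/2})$. Since $\|G_N\|=O(N^{1/4})$, the matrix $K'-z$ is invertible and has the same inertia as $H_N$. \qed

\subsection{Resolvent functionals: Proof of Proposition \ref{prop:res}}

We keep the above notation, and abbreviate $\Lambda^{(n)},\eta^{(n)}$ to $\Lambda,\eta$. As $z<0<\beta$, \eqref{Hk} shows that $G_k$ and $\tG$ have bounded norms and that $G_N=(K'-z)^{-1}+O_\prec(N^{-1/2})$. The first claim is thus \eqref{trD}. For the second, let
\[
P_k:=\frac1N\sum_{i\le k}B_i+\Bigl(1-\frac kN\Bigr)P_*,\qquad \Phi_k:=P_k^\top G_kP_k .
\]
Then $\Phi_0=P_*^\top\Pi P_*$ and $P_N=V'$. The entries of $\sum_{i\le k}(B_i-\E B)$ are $O_\prec(N^{1/2})$, so $\|P_k\|\prec1$.

Write $B=B_{k+1}$, $\widetilde B=B-P_*$ and $\pi=P_k^\top\tG y\in\R^3$, so that $P_{k+1}=P_k+N^{-1}\widetilde B$. By \eqref{HW}, both $P_k^\top\tG B$ and $P_*^\top\tG B$ are $O_\prec(1)$. By \eqref{HW}, and \eqref{trD} with $D=\E B^j(B^i)^\top$,
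\[
N^{-1}\widetilde B^\top\tG\widetilde B=\Lambda+O_\prec(N^{-1/2}),\qquad P_{k+1}^\top\tG y=\pi+\eta+O_\prec(N^{-1/2}).
\]
Since $\widehat\beta$ and $\beta_k$ are $\beta+O_\prec(N^{-1/2})$, the identities \eqref{SM} give
\begin{align*}
\Phi_k&=P_k^\top\tG P_k-N^{-1}\beta\,\E_k[\pi\pi^\top]+O_\prec(N^{-3/2}),\\
\Phi_{k+1}&=P_k^\top\tG P_k+N^{-1}\Bigl(P_k^\top\tG\widetilde B+\widetilde B^\top\tG P_k+\Lambda-\beta(\pi+\eta)(\pi+\eta)^\top\Bigr)+O_\prec(N^{-3/2}).
\end{align*}
With $\Xi:=P_k^\top\tG(\widetilde B-\beta y\eta^\top)$, this reads
\[
N(\Phi_{k+1}-\Phi_k)=\Lambda-\beta\eta\eta^\top+\Xi+\Xi^\top-\beta\bigl(\pi\pi^\top-\E_k[\pi\pi^\top]\bigr)+O_\prec(N^{-1/2}).
\]
The matrix $P_*$ was chosen so that $\E_k\Xi=0$. The terms containing $\Xi$ or $\pi$ are therefore martingale differences of size $O_\prec(1)$. Summing over $k$ and applying Burkholder's inequality proves the claim. \qed

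\subsection{Entrywise products: Proof of Proposition \ref{prop:had}}

The bounds on $\|X'\|_{\max}$, on $\|K'-I\|_{\max}$ and on the sums of cubes follow from moment bounds for sums of independent variables. If $\omega$ is a large constant, the pair $(\psi_n(\omega),\psi_n(\omega)/\omega)$ is stable, and Proposition \ref{prop:count} gives $\|K'\|\le C$ with high probability. The same argument applies to the vectors $y_i\circ y_i-\one_n$, by \eqref{HW} with $i=j=3$. It yields $\|X'^{\circ2}-N^{-1}\one_N\one_n^\top\|\le CN^{-1/2}$, which completes (A1).

Let $Y_j:=\diag(y_j)$ and $K'_j:=N^{-1}\sum_{i\le j}y_iy_i^\top$. Then
\[
K'\circ K'=(X'^{\circ2})^\top X'^{\circ2}+\frac2N\sum_{j\le N}Y_jK'_{j-1}Y_j ,
\]
and the first term is $(n/N)ee^\top+O_\prec(n^{-1/2})$. We use the matrix Azuma inequality \cite[Theorem 7.1]{Tropp}: symmetric $n\times n$ martingale differences with $\|Z_j\|\le L$ satisfy
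\[
\PP\Bigl(\Bigl\|\sum_{j\le N}Z_j\Bigr\|\ge r\Bigr)\le2n\exp\Bigl(-\frac{r^2}{8NL^2}\Bigr).
\]
We apply it after restricting the $j$-th summand to the event $\{\|Y_j\|\le n^\epsilon,\ \|K'_{j-1}\|\le C\}$, which holds with high probability. The conditional mean of $Y_jK'_{j-1}Y_j$ is $\Sigma\circ K'_{j-1}=N^{-1}\sum_{i<j}Y_i\Sigma Y_i$, and $\E Y_i\Sigma Y_i=\Sigma\circ\Sigma$. Two applications of the inequality give
\[
\frac2N\sum_jY_jK'_{j-1}Y_j=\frac2N\sum_j\frac{j-1}N\,\Sigma\circ\Sigma+O_\prec(n^{-1/2})=\Sigma\circ\Sigma+O_\prec(n^{-1/2}).\qed
\]

\subsection{Proof of the recursion}

We begin with part (2) of Theorem \ref{thm:main}, so that $y=\sigma(S)$ and $B=[e,\sigma(S),\tau(S)]$. Both $\sigma$ and $\tau$ are centered elements of $\cF$. Theorem \ref{thm:pop} gives \eqref{HW}, the bound $\|\Sigma-I\|_{\max}\prec n^{-1/2}$, and
\begin{equation}\label{Sigma}
\E B=VA+o(1),\qquad \E y=Va+o(1),\qquad \Sigma=b(K)+V\Theta V^\top+o(1).
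\end{equation}
We locate the outliers of $\Sigma$ by the usual determinant argument for finite rank perturbations; see, for example, \cite{BGN}.

\begin{lemma}\label{lem:popout}
The function $\Delta$ is analytic on $\mathbb C\setminus\supp\nu$, the multiset $\cP$ of its zeros is finite and contained in $[0,\infty)$, and $\Sigma$ has bulk $\nu$ and outliers $\cP$.
\end{lemma}
\begin{proof}
Put $\Sigma^\circ:=b(K)+V\Theta V^\top$. It has bounded norm and limiting spectral distribution $\nu$. By (A3) and (A4), locally uniformly outside $\supp\nu\cup b(\cO)$,
\[
\frac{\det(\Sigma^\circ-\omega)}{\det(b(K)-\omega)}=\det\bigl(I_3+\Theta V^\top(b(K)-\omega)^{-1}V\bigr)\longrightarrow\det\bigl(I_3+\Theta F(\omega)\bigr).
\]
The limit is meromorphic on the connected set $\mathbb C\setminus\supp\nu$ and tends to $1$ at infinity, so its zeros there are isolated. Take a small circle around any point $\omega_0\notin\supp\nu$. By the argument principle and (A3), the number of eigenvalues of $\Sigma^\circ$ inside it eventually equals the order of $\Delta$ at $\omega_0$. Hence $\Delta$ has no poles, and its zeros are real. There are finitely many of them, because $\nu$ has finitely many gaps and a perturbation of rank three changes the number of eigenvalues in an interval by at most six. By compactness, $\Sigma^\circ$ has outliers $\cP$. Weyl's inequality and \eqref{Sigma} transfer this to $\Sigma$, and $\cP\subset[0,\infty)$ because $\Sigma\ge0$.
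\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
By the Borel--Cantelli lemma, countably many high probability statements hold together for all large $n$, almost surely. We verify the four conditions of Definition \ref{def:adm}.

\medskip
\noindent{\bf Conditions (A1) and (A2).} We apply Proposition \ref{prop:had}. By \eqref{mean} with $f=\sigma^3$, we have $\E\,y(\alpha)^3\to s'$ uniformly in $\alpha$. By Theorem \ref{thm:pop}, $\Sigma-I=c_1^2(K-I)+\cR'$ with $\|\cR'\|_{\max}\prec n^{-1/2}$ and $\|\cR'\|_F\prec n^{2/5}$. The entrywise product of $\cR'$ with $\cR'$ or with $K-I$ thus has Frobenius norm $O_\prec(n^{-1/10})$. Therefore
\[
\Sigma\circ\Sigma-I=c_1^4(K\circ K-I)+O_\prec(n^{-1/10})=c_1^4t\,ee^\top+o(1),
\]
and $K'\circ K'=I+t'ee^\top+o(1)$.

\medskip
\noindent{\bf Condition (A3).} We first check that $\cO'$ is a subset of $[0,\infty)\setminus\supp\mu'$. Let $\omega\in\cP$ with $\psi'(\omega)>0$. If $\omega>0$, then \eqref{psi} gives $\psi(\omega)/\omega>\psi'(\omega)>0$, and Lemma \ref{lem:SC} applies. If $\omega=0$, then $\psi(\omega)=0$ and $1-\gamma'=\psi'(0)>0$, so $0\notin\supp\mu'$.

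Fix $z\notin\supp\mu'\cup\cO'\cup\{0\}$. Then $\omega(z)\notin\supp\nu\cup\cP\cup\{0\}$. By Lemma \ref{lem:popout}, $\psi_n\to\psi$ and $\psi_n'\to\psi'$ uniformly near $\omega(z)$. Since $\psi'(\omega(z))>0$, there are $\omega_n\to\omega(z)$ with $\psi_n(\omega_n)=z$, and the pair $(z,z/\omega_n)$ is stable. For $z<0$, Proposition \ref{prop:res} and \eqref{MP} show that the Stieltjes transform of the spectral distribution of $K'$ converges to that of $\mu'$. Thus the spectral distribution converges to $\mu'$. For $z>0$, Proposition \ref{prop:count} shows that, for large $n$, $z$ is not an eigenvalue of $K'$ and
\begin{equation}\label{sep}
n_+(K'-z)=\begin{cases}n_+(\Sigma-\omega(z)),&\omega(z)>0,\\ N,&\omega(z)<0.\end{cases}
\end{equation}

Now let $J$ be an interval as in Definition \ref{def:out}. By approximation from inside and outside, we may take its finite endpoints rational and nonzero. There is nothing to prove if $J\subset(-\infty,0)$. If $J\subset(0,\infty)$, then $\omega(\cdot)$ is increasing and has constant sign on $J$. When the sign is positive, \eqref{sep} shows that $K'$ has as many eigenvalues in $J$ as $\Sigma$ has in $\omega(J)$, namely $|\cP\cap\omega(J)|=|\cO'\cap J|$. When it is negative, \eqref{sep} shows that $J$ contains no eigenvalue, and $\cO'\cap J=\emptyset$. Finally, suppose that $0\in J$, with right endpoint $z$. Then $\gamma'<1$, and $\psi$ maps $[0,\omega(z)]$ increasingly onto $[0,z]$. By \eqref{sep}, the number of eigenvalues of $K'$ in $[0,z]$ is $|\cP\cap[0,\omega(z)]|=|\cO'\cap J|$.

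\medskip
\noindent{\bf Condition (A4).} Fix $z<0$, and take $\omega_n\to\omega=\omega(z)$ as above. We have $\Pi=(\omega_n/z)(\Sigma-\omega_n)^{-1}$, so \eqref{Sigma} and the Woodbury identity give
\[
V^\top\Pi V\to\beta^{-1}F(\omega)\bigl(I_3+\Theta F(\omega)\bigr)^{-1}.
\]
Up to terms of bounded rank and bounded norm, and terms of vanishing norm, $\Pi$ equals $\beta^{-1}(b(K)-\omega)^{-1}$ and $\E B^j(B^i)^\top$ equals $c_1(f_i)c_1(f_j)(K-I)+\E[f_i(g)f_j(g)]I$. Hence $\Lambda^{(n)}$ converges to the matrix $\Lambda$ in \eqref{Lambda}, and $P_*=V(A-\beta a\eta^\top)+o(1)$. By Proposition \ref{prop:res}, $V'^\top(K'-z)^{-1}V'$ converges to the right side of \eqref{rec2} for all rational $z<0$.

These are the Stieltjes transforms of positive semidefinite matrix-valued measures supported in a fixed compact subset of $[0,\infty)$. Convergence at one point bounds their total masses, and convergence at all negative rationals identifies every subsequential limit. So the measures converge weakly to a measure $\fm'$ satisfying \eqref{rec2}.
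\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Take $N=d_0$, and let $y$ be a row of $\sqrt{d_0}X_0$. Then $\Sigma=I$, $\E B=[e,0,0]$, $\E B^2(B^3)^\top=s_xI$ and $\E B^3(B^3)^\top=k_xI$. Resampling the entry $y(\alpha)$ changes $\langle B^i,DB^j\rangle$ by $O_\prec(\|D_\alpha\|+\|(D^\top)_\alpha\|)$, so \eqref{HW} follows from Lemma \ref{lem:ES}. The preceding proof now applies with $\nu=\delta_1$ and $\cP=\emptyset$. It gives (A1)--(A3), with $t=\gamma_0$ because $\Sigma\circ\Sigma=I$.

For (A4), let $m=m(z)$ be the Stieltjes transform of $\rho^{\rm MP}_{\gamma_0}$. By \eqref{MP} and \eqref{stable}, we have $\Pi=mI+o(1)$ and
\begin{equation}\label{MP0}
\gamma_0\beta m=1-\beta,\qquad \beta m=1+zm=\int\frac{y}{y-z}\,\rho^{\rm MP}_{\gamma_0}(\dd y).
\end{equation}
In Proposition \ref{prop:res} we have $P_*=[e,0,0]$. The first row and column of $\Lambda^{(n)}$ tend to zero, and its remaining block tends to $\gamma_0m\left(\begin{smallmatrix}1&s_x\\ s_x&k_x\end{smallmatrix}\right)$. Thus $V'^\top(K'-z)^{-1}V'$ converges to
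\[
\begin{pmatrix}m&0&0\\0&\gamma_0\beta m&\gamma_0s_x\beta m\\0&\gamma_0s_x\beta m&\gamma_0s_x^2\beta m+\gamma_0(k_x-s_x^2)m\end{pmatrix},
\]
which is the Stieltjes transform of \eqref{m0}.
\end{proof}

The last assertion of Theorem \ref{thm:main} follows by induction on $\ell$, conditioning on the sequence $X_{\ell-1}$ and applying part (2).

\section{Proofs of Theorems \ref{thm:one} and \ref{thm:depth}}\label{sec:app}

\subsection{One layer}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By Theorem \ref{thm:main} (1), we have $\cO=\emptyset$ and
\[
F=\begin{pmatrix}p&0&0\\0&q&s_xq\\0&s_xq&r_x\end{pmatrix},\qquad
\Theta=\begin{pmatrix}\theta+a_1^2&\varrho&a_1a_3\\ \varrho&0&0\\ a_1a_3&0&a_3^2\end{pmatrix},
\]
where $\theta=c_2^2\gamma_0k_w/4$, $\varrho=s_w\sqrt{\gamma_0}\,c_1c_2/2$, $a_1=s_ws_x\sqrt{\gamma_0}\,c_3/6$ and $a_3=c_2/2$. Expanding the determinant gives
\[
\det(I_3+\Theta F)=(1+\theta p-\varrho^2pq)(1+a_3^2r_x)+p\,(a_1-a_3\varrho s_xq)^2 .
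\]
Next, $q=\gamma_0p(1-c_1^2q)$. For $c_1=0$ this is immediate, and for $c_1\ne0$ it follows from \eqref{MP0} at $z=b^{-1}(\omega)$ by analytic continuation. This identity turns $\theta p-\varrho^2pq$ into $c_2^2r_w/4$, and \eqref{one} follows.
\end{proof}

\subsection{Growth with the depth}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Here $\sigma(x)=(x_+-m_0)/\varsigma$, with $m_0=(2\pi)^{-1/2}$ and $\varsigma^2=1/2-m_0^2$. Gaussian integration by parts gives
\[
c_1^2=\frac{\pi}{2\pi-2}<1,\qquad c_2=\frac{m_0}\varsigma,\qquad c_3=0,\qquad c_2(\tau)=2,\qquad c_3(\tau)=\frac{2m_0}{\varsigma^2},
\]
and $\E\sigma(g)^3=(m_0/2+2m_0^3)/\varsigma^3>0$. In this proof, $C$ is independent of $\ell$.

Let $E_\ell:=\max\supp\mu_\ell$. On $(b(E_\ell),\infty)$ the function $\psi$ of layer $\ell+1$ is convex and tends to infinity, so Lemma \ref{lem:SC} shows that $E_{\ell+1}$ is at most its infimum there. Take $\omega=(1+\epsilon)b(E_\ell)$ with $(1+\epsilon)c_1^2<1$. Since $\nu$ has mean $1$,
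\[
E_{\ell+1}\le\psi(\omega)\le(1+\epsilon)b(E_\ell)+\gamma(1+\epsilon^{-1}).
\]
Hence $E_\ell\le C$. The parameters $t_\ell$ are also bounded, by \eqref{rec1}.

Next, multiply \eqref{rec2} by $-z$ and let $z\to-\infty$. This gives
\[
\fm'(\R)=A^\top\fm(\R)A+\gamma\bigl(\E f_i(g)f_j(g)\bigr)_{i,j\le3}.
\]
For $\ell\ge1$ we have $a(\tau)=\delta\ee_1+\ee_3$, where $\delta:=\kappa_3\sqrt\gamma\,c_3(\tau)\E\sigma(g)^3/6$ vanishes exactly when $\kappa_3=0$. Put $v_\ell:=\fm_\ell(\R)_{33}=\lim_n\|\xi_\ell\|^2$ and $w_\ell:=\fm_\ell(\R)_{13}$. As $\fm_\ell(\R)_{11}=1$, we obtain
\[
w_{\ell+1}=w_\ell+\delta,\qquad v_{\ell+1}-w_{\ell+1}^2=v_\ell-w_\ell^2+\gamma\,\E\tau(g)^2 .
\]
Therefore $v_\ell\asymp\ell$ if $\kappa_3=0$, and $v_\ell\asymp\ell^2$ otherwise.

It remains to show that $\lambda_\ell\asymp v_\ell$. Let $\omega_\ell$ be the limiting norm of the matrix $\Sigma$ of layer $\ell+1$. We have $\Sigma\ge(\E y)(\E y)^\top$, $a=(c_2/2)\ee_3$ and $\|u_\ell\|^2\le\|K_\ell\|$. So \eqref{Sigma} gives
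\[
\frac{c_2^2}4v_\ell\le\omega_\ell\le c_1^2\lambda_\ell+\frac{c_2^2}4v_\ell+C\bigl(1+\sqrt{\lambda_\ell}\bigr).
\]
In particular $\omega_\ell\to\infty$, while the bulks stay bounded. For large $\ell$, it follows that $\omega_\ell\in\cP$ and that $\psi'>0$ on $[\omega_\ell,\infty)$. By \eqref{rec1} and \eqref{sep}, $\lambda_{\ell+1}=\psi(\omega_\ell)\in[\omega_\ell,\omega_\ell+C]$. Thus, for large $\ell$,
\[
\frac{c_2^2}4v_\ell\le\lambda_{\ell+1}\le\frac{1+c_1^2}2\lambda_\ell+Cv_\ell .
\]
Since $c_1^2<1$ and $v_\ell$ is comparable to $\ell$ or $\ell^2$, these inequalities imply $\lambda_\ell\asymp v_\ell$.
\end{proof}

\end{document}
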